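\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation}{Notation}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\tr}{tr}
\newcommand{\F}{\mathbf{F}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\tG}{\widetilde{G}}

\title[Reducing tensors to quivers]{A nearly exponential lower bound for equivariant reductions of tensor instability to quivers}
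\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $G=\SL_n^3$ act on $n\times n\times n$ tensors in characteristic zero. We prove that every $G$-equivariant polynomial map from tensors to representations of a quiver, of degree at most $n/2$ and dimension at most $2^{cn/\log n}$, sends a general tensor and a general tensor with a large block of zeros to isomorphic representations. The first tensor is semistable and the second is unstable. Hence no such map reduces semistability of tensors to that of quivers, or Kempf filtrations to Harder--Narasimhan filtrations. It also follows that every nonconstant invariant of tensors needs size $2^{\Omega(n/\log n)}$ as an equivariant determinant. The range in which the isomorphism holds is optimal up to the logarithm in the exponent.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

This paper asks whether the algebraic algorithms for instability of quiver representations extend to other actions of reductive groups. Kempf \cite{Kem78} attached to every unstable vector a canonical class of maximally destabilizing one parameter subgroups. Cheng \cite{Che24} computed them for representations of acyclic quivers, where they are read off the Harder--Narasimhan filtration, and pointed out how hard the problem appears for a general action. Iwamasa, Oki and Soma \cite{IOS} then removed the dependence of the running time on the number of paths.

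Cheng's algorithm rests on a chain of reductions. A representation is turned into a tuple of matrices \cite{Hus21}. The tuple is blown up to a single matrix of polynomial size, whose rank decides semistability \cite{DM17}. A destabilizing subspace is then found by taking images and preimages \cite{IQS18}. Every step is equivariant for the group in question. Behind this chain lies the fact that semi-invariants of quivers are spanned by determinants of equivariant matrices \cite{DW00}.

The basic action beyond quivers is that of $\SL_n^3$ on $n\times n\times n$ tensors. Its null cone problem is not known to be solvable in polynomial time \cite{BGO18,BFG19}. One would like to treat it in the same way, by one of the following routes:
\begin{enumerate}
\item Reduce it to semistability for some quiver, with arrows given by flattenings, Koszul maps or other natural maps built from the tensor.
\item Recover the Kempf filtration from the Harder--Narasimhan filtration of such a quiver representation.
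\item Find small equivariant matrices whose determinants cut out the null cone.
\end{enumerate}
We show that all three routes fail below size $2^{\Omega(n/\log n)}$, and for a single reason. In this range, the quiver representation built from a tensor is constant up to isomorphism on an open set that meets the null cone.

\subsection{The main results}
Let $\F$ be an algebraically closed field of characteristic zero. Set $V_1=V_2=V_3=\F^n$ and
\[W=V_1\otimes V_2\otimes V_3,\qquad G=\prod_i\SL(V_i),\qquad \tG=\prod_i\GL(V_i).\]
For $m\le n$, let
\[W_m=\{T\in W\mid T_{\alpha\beta\gamma}=0\text{ whenever }\alpha,\beta,\gamma>m\}.\]
Tensors in $W_m$ have slice rank at most $3m$, and they are unstable if $3m<n$.

Let $Q$ be a finite quiver, with oriented cycles allowed, and let $H$ be $G$ or $\tG$. An \emph{$H$-covariant representation} $R$ of $Q$ consists of a finite dimensional rational $H$-module $U_v$ for each vertex $v$, and an $H$-equivariant polynomial map $W\to\Hom(U_{ta},U_{ha})$ for each arrow $a$. Evaluation at $T\in W$ gives a representation $R(T)$ of $Q$. The \emph{degree} of $R$ is the largest degree of these maps. For $H=\tG$, we say $R$ has \emph{order at most $k$} if every irreducible summand of every $U_v$ occurs in a tensor product of at most $k$ factors $V_i$ or $V_i^*$. There is no restriction on $Q$ or on multiplicities.

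\begin{thmx}[Corollary \ref{cor:covariant}, Theorem \ref{thm:exist}]\label{thmA}
There is an absolute constant $c>0$ with the following property. Let $1\le m\le n/2$ and
\[1\le k\le \frac{c\,m^4}{n^3\log n}.\]
Then there is a $\tG$-stable Zariski open set $W^{(k)}\subseteq W$ that meets $W_m$, such that
\[R(T)\simeq R(T')\]
for all $T,T'\in W^{(k)}$ and all $\tG$-covariant representations $R$ of order at most $k$. Moreover, if $U_v=V_i$ for some vertex $v$, then every element of $\GL(V_i)$ is the $v$-component of an automorphism of $R(T)$.
\end{thmx}

If $m$ is proportional to $n$, the order may be as large as $\Omega(n/\log n)$. At the other end, constructions of bounded order cannot tell a general tensor from one of slice rank $O(n^{3/4}\log^{1/4}n)$. Our second result is stated in terms of dimensions.

\begin{thmx}[Section \ref{sec:B}]\label{thmB}
There is an absolute constant $c'>0$ such that the following holds for all large $n$. Let $T$ be a general element of $W_{\lfloor n/6\rfloor}$ and let $T'$ be a general element of $W$, so that $T$ is unstable and $T'$ is semistable. Let $R$ be any $G$-covariant representation of degree at most $n/2$ in which the irreducible summands of all $U_v$ have dimension at most $2^{c'n/\log n}$. Then:
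\begin{enumerate}
\item $R(T)\simeq R(T')$. In particular, $R(T)$ and $R(T')$ are semistable for the same weights and have the same Harder--Narasimhan types.
\item If $U_v=V_i$, then every term of every Harder--Narasimhan filtration of $R(T)$ is $0$ or $V_i$ at $v$. By contrast, the Kempf filtration of $T$ is nontrivial on some $V_i$.
\item If an arrow of $R$ is given by a square matrix, then its determinant is a constant function on $W$.
\end{enumerate}
\end{thmx}

The meaning of ``general'' here does not depend on $R$. Proposition \ref{prop:sharp} gives a single equivariant matrix of degree $1$, order $O(n)$ and size $2^{O(n)}$ whose rank distinguishes $T$ from $T'$. So the bound in (1) is optimal up to the factor $\log n$ in the exponent.

Several other obstacles to algorithms for tensors are known. Generating invariants can have exponential degree \cite{DM20}. For certain tensor actions, generating sets have no succinct encoding unless $\mathrm{VP}=\mathrm{VNP}$ \cite{GIM20}. These results say that \emph{some} invariants are complicated, and they leave room for a subfamily of small determinants that detects instability. Theorem \ref{thmB}(3) concerns \emph{every} invariant and is unconditional. The equivariance it assumes is of the kind used by Landsberg and Ressayre \cite{LR17} for the permanent. The barriers of \cite{EGOW18,GMOW19} limit the tensor rank bounds provable by rank methods, but do not assert equality of ranks. The barrier of \cite{FR21} concerns geodesic optimization.

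We do not settle the complexity of the null cone problem for tensors, and our theorems are not lower bounds for arbitrary algorithms. They do not cover constructions that first choose a basis of some $V_i$, as one does when reading $T$ as a representation of the Kronecker quiver with $n$ arrows. Nor do they cover scaling algorithms \cite{BGO18,BFG19,DSW26}, which use Hermitian adjoints. In fact, scaling recognizes rational tensors in $W_{\lfloor n/6\rfloor}$ as unstable in polynomial time \cite{BGO18}. Thus the analytic method and the equivariant algebraic method, both of which succeed for quivers, have different power for tensors.

\subsection{Outline of the paper}
Section \ref{sec:setup} describes equivariant maps by diagrams and defines \emph{$k$-free} tensors. These form the set $W^{(k)}$.

In Section \ref{sec:main} we prove that any two $k$-free tensors define isomorphic systems of linear maps. The proof is the usual induction over a generalized Reedy category \cite{BM11}, and our diagrams are modeled on the triangular categories of \cite{SS22}. Comparing orbits through representations of bounded order is an idea of Derksen \cite{Der13}. Related homogeneity phenomena for tensors in infinite dimension appear in \cite{HS24}. We then give a spectral criterion for freeness. It uses Knabe's method for spectral gaps \cite{Kna88}, and a dimension count like the one in the quantum Lov\'asz local lemma \cite{SMLM16,HLSZ19}.

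In Section \ref{sec:complete} we verify the criterion for a random unstable tensor and finish both theorems. Section \ref{sec:example} treats order three and shows that linear order is enough to distinguish the two tensors. Appendix \ref{sec:app} derives the random matrix estimate we need from a theorem of Haagerup and Thorbj{\o}rnsen \cite{HT99}.

\section{Tensors and diagrams}\label{sec:setup}

\subsection{Set up}
A tensor is \emph{unstable} if $0$ lies in the closure of its $G$-orbit, and \emph{semistable} otherwise. By \cite{Kem78}, the maximally destabilizing one parameter subgroups of an unstable tensor determine one proper parabolic subgroup of $G$. Equivalently, they determine flags in $V_1,V_2,V_3$, not all trivial. We call these flags the \emph{Kempf filtration}.

For slopes and Harder--Narasimhan filtrations of quiver representations we refer to \cite{Che24}. We only use that the filtration is unique, so that isomorphisms preserve it. The next lemma is well known; compare \cite{BCC17}.

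\begin{lemma}\label{lem:unstable}
If $m\ge1$ and $3m<n$, every tensor in $W_m$ is unstable. If $n\ge3$, a general tensor in $W$ is semistable.
\end{lemma}
\begin{proof}
Let $\lambda(t)\in G$ act on each $V_i$ by $t^{n-m}$ on the first $m$ basis vectors and by $t^{-m}$ on the others. All weights of $\lambda$ on $W_m$ are at least $n-3m>0$. For the second claim, $G$ is connected and has no nontrivial characters, so every invariant rational function on $W$ is a ratio of invariant polynomials. Since $\dim W>\dim G$, there is a nonconstant homogeneous invariant.
\end{proof}

\begin{notation}
We write $e_\alpha$ and $e_\alpha^*$ for the standard bases of $V_i$ and $V_i^*$. Over $\C$ these bases are orthonormal, $\dagger$ is the Hermitian adjoint, and $\|\cdot\|$ is the Euclidean or operator norm. Logarithms are natural, and $C,C_1,\dots$ are absolute constants.
\end{notation}

\subsection{Diagrams}
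A \emph{shape} $x$ is a finite sequence of \emph{slots}, each having one of the six types $V_i,V_i^*$. The index $i$ is the \emph{color} of the slot. We write $|x|$ for the number of slots and $M_x$ for the tensor product of their types. The dual shape $x^*$ satisfies $M_{x^*}=M_x^*$.

The space $\Hom(M_y,M_x)=M_y^*\otimes M_x$ has one factor for each slot of $y$ (an \emph{input}) and each slot of $x$ (an \emph{output}). Call an input or output \emph{positive} if its factor is some $V_i$, and \emph{negative} if it is some $V_i^*$.

\begin{definition}
A \emph{diagram} $d\colon y\to x$ is a partition of the inputs and outputs into parts of two kinds. A \emph{strand} consists of a positive and a negative element of the same color. A \emph{tripod} consists of three positive elements of different colors. For $T\in W$, the map $d_T\colon M_y\to M_x$ is obtained by placing $\sum_\alpha e_\alpha\otimes e_\alpha^*$ on each strand and $T$ on each tripod.
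\end{definition}

When two diagrams are composed, positive elements are glued to negative ones, so two legs of tripods are never joined. Hence $d'_Td_T=n^\ell d''_T$, where the diagram $d''$ and the number $\ell$ of closed loops do not depend on $T$. We write $d'd$ for the formal multiple $n^\ell d''$. A diagram $y\to x$ is also a diagram $x^*\to y^*$, and as such it gives the transposed map. A \emph{permutation} is a diagram in which every part is a strand joining an input to an output.

An \emph{edge} of $x$ is a set of two slots, either of types $V_i,V_i^*$ (a \emph{cup}) or of types $V_i,V_j$ with $i\ne j$ (a \emph{fork}). A \emph{triangle} is a set of three slots of types $V_1,V_2,V_3$. A \emph{pattern} $\sigma$ on $x$ is a set of pairwise disjoint edges and triangles.

To form the shape $x/\sigma$, delete the slots covered by $\sigma$, and for each fork add a new slot of type $V_l^*$, where $l$ is the color missing from the fork. There is a natural diagram
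\[u_\sigma\colon x/\sigma\to x.\]
It has a strand on each cup, a tripod on each triangle, a tripod on each fork together with its new slot, and it is the identity on the remaining slots. If $\sigma\neq\emptyset$, then $|x/\sigma|<|x|$. We regard a single edge or triangle as a pattern.

\begin{lemma}\label{lem:factor}
Every diagram $d\colon y\to x$ factors as $d=u_\sigma w$, where $w\colon y\to x/\sigma$ is a diagram and $|x/\sigma|\le|y|$. If $|y|\le |x|$ and $d$ is not a permutation, we may take $\sigma\ne\emptyset$.
\end{lemma}
\begin{proof}
Take the parts of $d$ that contain at least two outputs, and let $\sigma$ consist of their sets of outputs. Let $w$ keep the other parts, and join the input of each tripod with two outputs to the corresponding new slot. Every part of $w$ has at least as many inputs as outputs, with equality only for a strand joining an input to an output. Both claims follow.
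\end{proof}

\subsection{Free tensors}
Let $L_x(T)\subseteq M_x$ be the sum of the images of $d_T$ over all diagrams $d\colon y\to x$ with $|y|<|x|$. The image of $(u_t)_T$ for a triangle $t$ is contained in that of $(u_e)_T$ for every fork $e\subset t$. So Lemma \ref{lem:factor} gives
\begin{equation}\label{eq:L}
L_x(T)=\sum_{e\text{ an edge of }x}\im\,(u_e)_T.
\end{equation}
Define integers $p_x$ recursively by
\begin{equation}\label{eq:p}
n^{|x|}=\sum_{\sigma\text{ a pattern on }x}p_{x/\sigma}.
\end{equation}
The empty pattern contributes $p_x$ itself. The number $p_x$ depends only on how many slots of each type $x$ has.

\begin{definition}
A tensor $T$ is \emph{$k$-free} if $\dim M_x/L_x(T)\le p_x$ for all $x$ with $|x|\le k$. We let $W^{(k)}$ be the set of $k$-free tensors.
\end{definition}

This condition is a finite list of lower bounds on ranks of matrices whose entries are integer polynomials in $T$. So $W^{(k)}$ is open and defined over $\mathbf{Q}$. It is $\tG$-stable because $T\mapsto d_T$ is equivariant.

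\begin{lemma}\label{lem:rec}
For every slot $a$ of a shape $x$, we have
\[p_x=n\,p_{x-a}-\sum_{e\ni a}p_{x/e},\]
where $e$ runs over the edges containing $a$.
\end{lemma}
\begin{proof}
Let $P(s,t)$ be the exponential generating function of the $p_x$, with $s_i$ marking slots of type $V_i$ and $t_i$ marking slots of type $V_i^*$. Equation \eqref{eq:p} reads
\[e^{n\sum(s_i+t_i)}=e^{\sum s_it_i+s_1s_2s_3}\,P(s,\;t_1+s_2s_3,\;t_2+s_1s_3,\;t_3+s_1s_2).\]
Therefore
\[\log P=n\sum_i(s_i+t_i)-\sum_is_it_i-n\sum_{i<j}s_is_j+2s_1s_2s_3.\]
Differentiating, we get $\partial_{t_i}P=nP-s_iP$ and
\[\partial_{s_1}P=nP-t_1P-s_2\,\partial_{t_3}P-s_3\,\partial_{t_2}P,\]
and similarly for $s_2,s_3$. Now compare coefficients.
\end{proof}

\section{The main results}\label{sec:main}

\subsection{Free tensors are indistinguishable}
We first show that for a free tensor, the only linear relations among the images of diagrams are the formal ones. Fix a shape $x$ and set
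\[F_x=\bigoplus_{d\colon y\to x,\ |y|<|x|}M_y,\qquad F^x=\bigoplus_{d\colon x\to y,\ |y|<|x|}M_y.\]
Write $[d,v]$ for the vector $v$ in the summand $d$ of $F_x$, and $(v_d)$ for an element of $F^x$. Both notations are extended linearly to formal multiples of diagrams. Define
\[\alpha_T\colon F_x\to M_x,\quad [d,v]\mapsto d_Tv,\qquad\qquad \beta_T\colon M_x\to F^x,\quad v\mapsto(d_Tv).\]

\begin{proposition}\label{prop:relations}
Let $T$ be $k$-free and let $|x|\le k$. In the following, $f$ runs over the diagrams between shapes with fewer than $|x|$ slots.
\begin{enumerate}
\item The kernel of $\alpha_T$ is spanned by the elements $[df,v]-[d,f_Tv]$.
\item The image of $\beta_T$ consists of all $(v_d)$ such that $v_{fd}=f_Tv_d$ for all composable $d,f$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $Z$ be the span in (1). Then $Z\subseteq\ker\alpha_T$. For each shape $y$, choose a complement $P_y$ of $L_y(T)$ in $M_y$. We claim that $F_x/Z$ is spanned by the subspaces $[u_\sigma,P_{x/\sigma}]$ with $\sigma\neq\emptyset$.

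Consider $[d,v]$ with $d\colon y\to x$, and argue by induction on $|y|$. Write $d=u_\sigma w$ as in Lemma \ref{lem:factor}, with $\sigma\ne\emptyset$. Then $[d,v]\equiv[u_\sigma,w_Tv]$ modulo $Z$. The vector $w_Tv$ is the sum of an element of $P_{x/\sigma}$ and of vectors $f_Tv'$, where the source of $f$ has fewer than $|x/\sigma|\le|y|$ slots. Since $[u_\sigma,f_Tv']\equiv[u_\sigma f,v']$, the induction hypothesis proves the claim.

Using freeness twice, together with \eqref{eq:p}, we obtain
\[\dim F_x/Z\le\sum_{\sigma\ne\emptyset}p_{x/\sigma}=n^{|x|}-p_x\le\dim L_x(T)=\dim F_x/\ker\alpha_T.\]
This proves (1). The map $\beta_T$ is the transpose of the map $\alpha_T$ for the shape $x^*$. Its image is therefore the annihilator of the kernel described in (1), which gives (2).
\end{proof}

\begin{lemma}\label{lem:extend}
Let $\Sigma$ be a finite group, and let all modules and maps below be $\F\Sigma$-linear. Let $M\simeq M'$ be finite dimensional modules with submodules $L,L'$ and surjections $\beta\colon M\to B$, $\beta'\colon M'\to B'$. Suppose $\lambda\colon L\to L'$ and $\mu\colon B\to B'$ are isomorphisms with $\beta'\lambda=\mu\beta|_L$. Then $\lambda$ extends to an isomorphism $\varphi\colon M\to M'$ with $\beta'\varphi=\mu\beta$.
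\end{lemma}
\begin{proof}
All modules are semisimple. Choose a complement $B_0$ of $\beta(L)$ in $B$, and sections $s\colon B_0\to M$ and $s'\colon\mu(B_0)\to M'$ of $\beta$ and $\beta'$. Let $Y$ be a complement of $L\cap\ker\beta$ in $\ker\beta$, and define $Y'$ likewise. Then
\[M=L\oplus s(B_0)\oplus Y,\qquad M'=L'\oplus s'\mu(B_0)\oplus Y'.\]
By cancellation $Y\simeq Y'$. Let $\varphi$ be $\lambda$ on $L$, let it be $s'\mu\beta$ on $s(B_0)$, and let it be any isomorphism from $Y$ to $Y'$.
\end{proof}

\begin{theorem}\label{thm:rigid}
Let $k\ge1$ and let $T,T'$ be $k$-free. There are linear automorphisms $\varphi_x$ of $M_x$, for $|x|\le k$, such that
\begin{equation}\label{eq:natural}
\varphi_x\,d_T=d_{T'}\,\varphi_y
\end{equation}
for every diagram $d\colon y\to x$ with $|x|,|y|\le k$. The $\varphi_x$ with $|x|=1$ may be prescribed arbitrarily.
\end{theorem}
\begin{proof}
We use induction on the number $s$ of slots. Take $\varphi_\emptyset=1$. The only diagrams between shapes with at most one slot are identities, so any choice works for $s=1$. Suppose the maps have been built for shapes with fewer than $s$ slots, and let $|x|=s\le k$. Let $\Sigma$ be the group of permutations $x\to x$. It acts on $M_x$, and on $F_x$ and $F^x$ by composition of diagrams. The maps $\alpha_T$ and $\beta_T$ are $\Sigma$-equivariant.

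Apply the maps $\varphi_y$ to the summands of $F_x$ and $F^x$. By Proposition \ref{prop:relations} and the induction hypothesis, this carries $\ker\alpha_T$ onto $\ker\alpha_{T'}$, and $\im\beta_T$ onto $\im\beta_{T'}$. We get $\Sigma$-equivariant isomorphisms
\begin{align*}
\lambda&\colon L_x(T)\to L_x(T'),& d_Tv&\mapsto d_{T'}\varphi_yv,\\
\mu&\colon\im\beta_T\to\im\beta_{T'},& (v_d)&\mapsto(\varphi_yv_d).
\end{align*}
If $d\colon y\to x$ and $d'\colon x\to z$ with $|y|,|z|<s$, then \eqref{eq:natural} already holds for $d'd$. This says that $\beta_{T'}\lambda=\mu\beta_T$ on $L_x(T)$. Lemma \ref{lem:extend}, with $M=M'=M_x$, now gives an automorphism $\varphi_x$. It commutes with $\Sigma$, and it satisfies \eqref{eq:natural} for all diagrams in either direction between $x$ and a smaller shape.

Do this for one shape $x$ in each class of shapes with $s$ slots up to reordering. For a permutation $\pi\colon x\to x'$, put $\varphi_{x'}=\pi\varphi_x\pi^{-1}$. This does not depend on $\pi$. Now \eqref{eq:natural} holds for permutations, and for diagrams whose source or target has fewer than $s$ slots. By Lemma \ref{lem:factor}, every other diagram between shapes with $s$ slots factors through a smaller shape, so \eqref{eq:natural} holds for it too.
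\end{proof}

\begin{corollary}\label{cor:covariant}
Let $T,T'$ be $k$-free, and let $R$ be a $\tG$-covariant representation of order at most $k$. Then $R(T)\simeq R(T')$. If $U_v=V_i$, the $v$-component of the isomorphism may be prescribed arbitrarily.
\end{corollary}
\begin{proof}
Consider a $\tG$-equivariant polynomial map $W\to\Hom(M_y,M_x)$. Its homogeneous part of degree $j$ is an invariant in $(W^*)^{\otimes j}\otimes M_y^*\otimes M_x$. By the first fundamental theorem for general linear groups \cite[Section 5.3]{GW09}, such invariants are spanned by complete pairings of the factors $V_i$ with the factors $V_i^*$. Each copy of $W^*$ is then paired with three positive elements. So the map is a linear combination of maps $T\mapsto d_T$, and it satisfies \eqref{eq:natural} when $|x|,|y|\le k$.

In particular, $\varphi_x$ commutes with the $\tG$-equivariant projections of $M_x$, and so preserves its submodules. Write each $U_v$ as a direct sum of submodules of spaces $M_x$ with $|x|\le k$, using the shape with one slot when $U_v=V_i$. Each block of an arrow extends by zero to an equivariant map $W\to\Hom(M_y,M_x)$. Hence the restrictions of the $\varphi_x$ form an isomorphism $R(T)\to R(T')$.
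\end{proof}

\begin{remark}
The same maps $\varphi_x$ serve for every $R$. So the corollary also applies to adaptive computations. Suppose a procedure forms sums, intersections, images and preimages of subspaces under covariant maps of order at most $k$, starting from zero subspaces and whole spaces, and branches on the dimensions it finds. By induction, $\varphi$ carries each subspace computed from $T$ to the one computed from $T'$. The procedure thus takes the same branches on both inputs, however long it runs.
\end{remark}

\subsection{A spectral criterion for freeness}\label{sec:spectral}
Here we work over $\C$. Fix $T\in W$ and a diagonal matrix $D$ with positive entries $D_1,\dots,D_n$. For an edge $e$ of $x$, define $N_e\colon M_{x/e}\to M_x$ by
\[N_e=n^{-1/2}(u_e)_T\ \text{ for a cup},\qquad N_e=(u_e)_T\,D^{-1/2}\ \text{ for a fork},\]
where $D^{-1/2}$ acts on the new slot. If a fork $e$ lies in a triangle $t$, let
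\[j_{e,t}\colon M_{x/t}\to M_{x/e}\]
insert the vector $\sum_\gamma D_\gamma^{1/2}e_\gamma^*\otimes e_\gamma$ into the new slot and the slot of $t$ outside $e$. Then
\begin{equation}\label{eq:triangle}
N_e\,j_{e,t}=(u_t)_T.
\end{equation}

For a slot $a$ of $x$, form the block row
\[N_a=[N_e]_{e\ni a}\colon\bigoplus_{e\ni a}M_{x/e}\to M_x.\]
Let $J_a$ be the block matrix on its domain with the following $(e,f)$-block. If $e\ne f$ and $t=e\cup f$ is a triangle, the block is $j_{e,t}\,j_{f,t}^\dagger$. Otherwise it is zero. Set
\[E_{x,a}=N_a^\dagger N_a-I-J_a.\]
If $E_{x,a}$ is small, the edges at $a$ have nearly orthogonal images, apart from the overlaps forced by \eqref{eq:triangle}.

\begin{proposition}\label{prop:criterion}
Let $k\delta^2\le1/10$. Suppose that for all $x$ with $|x|\le k$ and all slots $a$ of $x$, we have $\|E_{x,a}\|\le1/10$, and every block of $E_{x,a}$ has norm at most $\delta$. Then $T$ is $k$-free.
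\end{proposition}
\begin{proof}
Let $K_x=L_x(T)^\perp$. By \eqref{eq:L}, $K_x=\bigcap_e\ker N_e^\dagger$. We show that $\dim K_x=p_x$ for $|x|\le k$, in three steps.

\emph{Step 1: a spectral gap.} Put
\[h_e=N_eN_e^\dagger,\qquad H_a=\sum_{e\ni a}h_e=N_aN_a^\dagger,\qquad H=\sum_eh_e.\]
Let $v\in M_x$ and $w=N_a^\dagger v$. By \eqref{eq:triangle}, the vector $j_{e,t}^\dagger w_e=(u_t)_T^\dagger v$ depends only on $t$. Hence $\langle w,J_aw\rangle\ge0$, and so $\|N_aw\|^2\ge0.9\|w\|^2$. In other words, $H_a^2\succeq0.9H_a$. The diagonal blocks of $E_{x,a}$ give $\|N_e\|^2\le1.1$, so $h_e^2\preceq1.1h_e$.

Distinct edges share at most one slot. For disjoint edges, $h_e$ and $h_f$ act on different slots, so $h_eh_f\succeq0$. Therefore
\[H^2\succeq\sum_aH_a^2-\sum_eh_e^2\succeq(1.8-1.1)H=0.7H.\]
Since $\ker H=K_x$, we conclude that
\begin{equation}\label{eq:gap}
\sum_e\|N_e^\dagger v\|^2\ge0.7\|v\|^2\qquad\text{for all }v\perp K_x.
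\end{equation}

\emph{Step 2: adding one slot.} Fix a slot $a$, and let $K'=\C^n\otimes K_{x-a}\subseteq M_x$. This is the common kernel of the $N_g^\dagger$ for edges $g\not\ni a$. So $K_x$ is the kernel of $N_a^\dagger$ on $K'$.

For $e\ni a$, let $K_e\subseteq M_{x/e}$ be the common kernel of the following maps: the $N_g^\dagger$ for edges $g$ of $x$ disjoint from $e$, and the $j_{e,t}^\dagger$ for triangles $t\supset e$. If $e$ is a cup, then $K_e=K_{x/e}$. If $e$ is a fork, the edges of $x/e$ at the new slot are cups, one for each triangle $t\supset e$. In that case $K_e=D^{-1/2}K_{x/e}$, with $D^{-1/2}$ acting on the new slot. In both cases $\dim K_e=\dim K_{x/e}$.

Let $v\in K'$. If $g$ is disjoint from $e$, then $N_g^\dagger N_e^\dagger v=N_e^\dagger N_g^\dagger v=0$. If $t\supset e$, then $j_{e,t}^\dagger N_e^\dagger v=(u_t)_T^\dagger v=0$, by \eqref{eq:triangle} for the fork $t-a$. So we have a map
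\begin{equation}\label{eq:map}
N_a^\dagger\colon K'\to\bigoplus_{e\ni a}K_e
\end{equation}
with kernel $K_x$.

\emph{Step 3: the map \eqref{eq:map} is surjective.} Let $w\in\bigoplus K_e$ be orthogonal to its image, and set $v=N_aw$. Then $v\perp K'$. Since $J_aw=0$, we have $\|v\|^2\ge0.9\|w\|^2$.

Let $g\not\ni a$ and $e\ni a$ be edges. If they are disjoint, then $N_g^\dagger N_ew_e=0$. If they share a slot $b$, then $N_g^\dagger N_e$ is an off-diagonal block of $N_b^\dagger N_b$. The corresponding block of $J_b$ kills $w_e$, so $\|N_g^\dagger N_ew_e\|\le\delta\|w_e\|$. Each $g$ meets at most two edges $e\ni a$, and each such $e$ meets at most $k$ edges $g\not\ni a$. Apply \eqref{eq:gap} for the shape $x-a$, tensored with $\C^n$:
\[0.63\|w\|^2\le0.7\|v\|^2\le\sum_{g\not\ni a}\|N_g^\dagger v\|^2\le2k\delta^2\|w\|^2\le0.2\|w\|^2.\]
Hence $w=0$.

It follows that $\dim K_x=n\dim K_{x-a}-\sum_{e\ni a}\dim K_{x/e}$. Since $\dim K_\emptyset=1=p_\emptyset$, Lemma \ref{lem:rec} and induction on $|x|$ give $\dim K_x=p_x$.
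\end{proof}

\section{Completing Theorems \ref{thmA} and \ref{thmB}}\label{sec:complete}

\subsection{A random tensor with a block of zeros}
Let $1\le m\le n/2$. We choose the variances of a Gaussian tensor so that the block of zeros cannot be seen from any two of its three indices. Set
\[\epsilon(\alpha)=0,\ \ D_\alpha=\frac1{2m}\quad(\alpha\le m),\qquad\epsilon(\alpha)=1,\ \ D_\alpha=\frac1{2(n-m)}\quad(\alpha>m).\]
Let $\pi_{\alpha\beta\gamma}=2D_\alpha D_\beta D_\gamma$ if $\epsilon(\alpha)+\epsilon(\beta)+\epsilon(\gamma)$ is even, and let $\pi_{\alpha\beta\gamma}=0$ otherwise. This array is symmetric, and
\begin{equation}\label{eq:profile}
\sum_\alpha D_\alpha=1,\qquad\sum_\alpha\pi_{\alpha\beta\gamma}=D_\beta D_\gamma,\qquad\frac{\pi_{\alpha\beta\gamma}}{D_\gamma}\le\frac1{m^2}.
\end{equation}
Let $g_{\alpha\beta\gamma}$ be independent standard complex Gaussians, so that $\E|g_{\alpha\beta\gamma}|^2=1$, and put
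\[T_{\alpha\beta\gamma}=\sqrt{\pi_{\alpha\beta\gamma}}\;g_{\alpha\beta\gamma}.\]
Then $T\in W_m$. We use the notation of Section \ref{sec:spectral} for this $T$ and $D$.

\begin{proposition}\label{prop:random}
Let $h\ge2$ with $7h\log n\le n$, and let $x$ have exactly $h$ slots of each type. For every slot $a$,
\[\E\|E_{x,a}\|\le C\Big(\frac nm\Big)^2\sqrt{\frac{h\log n}{n}}.\]
\end{proposition}
\begin{proof}
For a cup $e$ we have $N_e^\dagger N_e=I$. For distinct cups $e,f$ at $a$, the map $N_e^\dagger N_f$ is $1/n$ times a unitary map. If $a$ has type $V_i^*$, all edges at $a$ are cups, and so $\|E_{x,a}\|\le h/n$.

By symmetry we may now assume that $a$ has type $V_1$. Let $B_1,B_2,B_3$ be the sets of slots of types $V_1^*,V_2,V_3$, and split $N_a=[X_1,X_2,X_3]$ accordingly. The block $X_1$ is deterministic. The block $X=[X_2,X_3]$ is a linear function $X(g)$ of the Gaussians.

\emph{The mean.} Let $b,b'\in B_2$ be distinct and let $c\in B_3$. Write $e=\{a,b\}$, $e'=\{a,b'\}$, $f=\{a,c\}$ and $t=\{a,b,c\}$. By \eqref{eq:profile}, we have the following.
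\begin{itemize}
\item $\E N_e^\dagger N_e=I$.
\item $\E N_e^\dagger N_{e'}$ fixes the new slot, moves the vector $e_\beta$ from slot $b$ to slot $b'$, and multiplies by $D_\beta$. Its norm is at most $1/m$.
\item $\E N_e^\dagger N_f$ sends $e_{\beta'}^*\otimes e_\beta$, placed in the new slot and $b$, to $\delta_{\beta\beta'}\sum_\gamma\sqrt{D_\beta D_\gamma}\;e_\gamma^*\otimes e_\gamma$, placed in the new slot and $c$. This is exactly $j_{e,t}\,j_{f,t}^\dagger$.
\end{itemize}
The same holds with $B_2$ and $B_3$ exchanged, and $\E X_1^\dagger X=0$. Thus $\|\E E_{x,a}\|\le h/m$. It remains to bound $X^\dagger X-\E X^\dagger X$ and $X_1^\dagger X$.

We use the contraction principle \cite[Section 4.2]{LT91}. It says that multiplying the terms of a Gaussian series by real numbers of absolute value at most $\kappa$ multiplies its expected norm by at most $\kappa$. We also use the operators $S_B$ of Appendix \ref{sec:app}. In the notation of that appendix,
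\[X_2(g)=\frac1n\sum_{\alpha,\beta,\gamma}\kappa_{\alpha\beta\gamma}\,g_{\alpha\beta\gamma}\;e_\alpha e_\gamma^\dagger\otimes\iota_{B_2,\beta},\qquad\kappa_{\alpha\beta\gamma}=n\sqrt{\frac{\pi_{\alpha\beta\gamma}}{D_\gamma}}\le\frac nm.\]
Replacing every $\kappa_{\alpha\beta\gamma}$ by $1$ turns $X_2$ into $S_{B_2}$. Likewise it turns $X_3$ into $S_{B_3}$.

\emph{The quadratic term.} Let $g'$ be an independent copy of $g$. The pair $(g+g')/\sqrt2$, $(g-g')/\sqrt2$ has the same law as $g,g'$. Together with Jensen's inequality, this gives
\begin{align*}
\E\|X^\dagger X-\E X^\dagger X\|&\le\E\|X(g)^\dagger X(g)-X(g')^\dagger X(g')\|\\
&\le2\,\E\|X(g)^\dagger X(g')\|.
\end{align*}
The last matrix has four blocks $X_i(g)^\dagger X_j(g')$ with $i,j\in\{2,3\}$. Apply the contraction principle first in $g$ and then in $g'$, followed by Lemma \ref{lem:gauss}. With $S'_{B_j}$ independent of $S_{B_i}$, we get
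\[\E\|X_i(g)^\dagger X_j(g')\|\le\Big(\frac nm\Big)^2\E\|S_{B_i}^\dagger S'_{B_j}\|\le C_1\Big(\frac nm\Big)^2\sqrt{\frac{h\log n}n}.\]

\emph{The linear term.} Let $e=\{a,b\}$ with $b\in B_2$. The map $X_1^\dagger N_e$ turns the new slot into the slot $b$, and contracts the first leg of $T$ with a slot in $B_1$. Explicitly,
\[X_1^\dagger N_e=\frac1{\sqrt n}\cdot\frac1n\sum_{\alpha,\beta,\gamma}\kappa_{\alpha\beta\gamma}\,g_{\alpha\beta\gamma}\;e_\beta e_\gamma^\dagger\otimes\iota_{B_1,\alpha}^\dagger,\]
where $\iota_{B_1,\alpha}$ is formed in $M_{x-a-b}$. With every $\kappa_{\alpha\beta\gamma}$ replaced by $1$, this has the law of $n^{-1/2}S_{B_1}^\dagger$. By Lemma \ref{lem:gauss}, $\E\|X_1^\dagger N_e\|\le C_1(n/m)n^{-1/2}$. The block row $X_1^\dagger X_2$ has $h$ such blocks, all of the same norm. So $\E\|X_1^\dagger X_2\|\le C_1(n/m)\sqrt{h/n}$, and the same bound holds for $X_1^\dagger X_3$.

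Adding these estimates proves the proposition.
\end{proof}

\begin{theorem}\label{thm:exist}
There is an absolute constant $c>0$ such that $W_m$ contains a $k$-free tensor whenever $1\le m\le n/2$ and $1\le k\le c\,m^4/(n^3\log n)$.
\end{theorem}
\begin{proof}
Every tensor is $1$-free, so let $k\ge2$. Since freeness is an open condition defined over $\mathbf{Q}$, it is enough to work over $\C$.

Let $x_h$ be a shape with $h$ slots of each type. If $c\le1/7$, Proposition \ref{prop:random} applies to $h=k$ and to $h=2$. In each case $\|E_{x_h,a}\|$ depends only on the type of $a$, so there are at most twelve random norms to control. By Markov's inequality, some $T\in W_m$ satisfies
\[\|E_{x_h,a}\|\le\eta_h:=13C\Big(\frac nm\Big)^2\sqrt{\frac{h\log n}n}\qquad\text{for }h\in\{2,k\}\text{ and all }a.\]

Let $|x|\le k$. Up to tensoring with an identity, $E_{x,a}$ is a principal block submatrix of $E_{x_k,a}$. So $\|E_{x,a}\|\le\eta_k$. A single block of $E_{x,a}$ involves only the slots of two edges at $a$, hence at most two slots of any type. Up to identity factors it is a block of $E_{x_2,a}$, so its norm is at most $\eta_2$. We have $\eta_k^2\le169C^2c$ and $k\eta_2^2=2\eta_k^2$. For small $c$, Proposition \ref{prop:criterion} applies with $\delta=\eta_2$.
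\end{proof}

Corollary \ref{cor:covariant} and Theorem \ref{thm:exist} together prove Theorem \ref{thmA}.

\subsection{From order to dimension}\label{sec:B}

\begin{lemma}\label{lem:small}
Let $1\le j\le n/3$ and let $V=\F^n$. Every irreducible $\SL(V)$-module of dimension less than $\binom nj$ is the restriction of a $\GL(V)$-submodule of $V^{\otimes r}\otimes(V^*)^{\otimes s}$ with $r,s<j$.
\end{lemma}
\begin{proof}
Extend the module to $\GL(V)$, with highest weight $\lambda\in\mathbf{Z}^n$. For every weight $\nu$ and every integer $t$, the set $\{i\mid\nu_i>t\}$ has fewer than $j$ or more than $n-j$ elements. Otherwise the permutations of $\nu$ would give at least $\binom nj$ distinct weights.

Take the least $t$ for which $\lambda$ has fewer than $j$ entries above $t$. Then $\lambda$ also has fewer than $j$ entries below $t$. After twisting by a power of the determinant we may assume $t=0$. At least $j$ entries of $\lambda$ are now zero.

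Suppose the positive entries have sum $r\ge j$. Moving one unit from an entry at least $2$ to a zero entry of a weight produces another weight. Repeating this, we reach a weight with exactly $j$ positive entries, which is impossible. So $r<j$. In the same way, the negative entries have sum $-s$ with $s<j$. Finally, the module of highest weight $\lambda$ occurs in $V^{\otimes r}\otimes(V^*)^{\otimes s}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Let $m=\lfloor n/6\rfloor$, $k=\lfloor c\,m^4/(n^3\log n)\rfloor$ and $j=\lfloor k/6\rfloor$. For large $n$ we have $k<n/4$, and $\binom nj\ge2^j>2^{c'n/\log n}$ for a suitable constant $c'>0$. Take $T\in W_m\cap W^{(k)}$, and take $T'\in W^{(k)}$ semistable. By Theorem \ref{thm:exist} and Lemma \ref{lem:unstable}, these are nonempty open conditions, and $T$ is unstable.

An irreducible $G$-module is a tensor product of three irreducible $\SL_n$-modules. So Lemma \ref{lem:small} extends the action on each $U_v$ to $\tG$, in such a way that every irreducible summand lies in some $M_x$ with $|x|\le k$.

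We check that $R$ is then $\tG$-covariant. Take a block of an arrow between summands of $M_y$ and $M_x$, and a nonzero homogeneous part of it, of degree $q\le n/2$. This is a $G$-invariant in $(W^*)^{\otimes q}\otimes M_y^*\otimes M_x$. A scalar $z\in\GL(V_i)$ acts on that space by $z^{\ell_i}$, where $|\ell_i|\le q+2k<n$. The $n$-th roots of unity lie in $\SL(V_i)$, so $n$ divides $\ell_i$. Thus $\ell_i=0$, and the invariant is $\tG$-invariant.

Theorem \ref{thmA} now gives (1). It also shows that a subrepresentation of $R(T)$ preserved by all automorphisms is $0$ or $V_i$ at a vertex with $U_v=V_i$. This gives (2).

For (3), let $f$ be the determinant. It is $G$-invariant because $G$ has no nontrivial characters. By Theorem \ref{thmA}, the rank of the matrix is constant on $W^{(k)}$. So if $f\ne0$, then $f$ vanishes nowhere on $W^{(k)}$. Since $T$ is unstable, also $f(0)=f(T)\ne0$. The set $W^{(k)}$ is stable under nonzero scalars. Hence for each $T''\in W^{(k)}$, the polynomial $z\mapsto f(zT'')$ has no root and is constant. It follows that $f=f(0)$ on a dense subset of $W$.
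\end{proof}

\section{A short example}\label{sec:example}

\subsection{Freeness in order three}
Let $x$ be a triangle, so that $M_x=W$. The generating function in Lemma \ref{lem:rec} gives $p_x=n^3-3n^2+2$. For the fork $e$ missing color $i$, we have $M_{x/e}\simeq\mathfrak{gl}(V_i)$, and $(u_e)_T$ is the infinitesimal action on $T$. So $L_x(T)$ is the tangent space of the orbit $\tG\cdot T$. Freeness at $x$ says that the stabilizer of $T$ has dimension $2$, which is the dimension of the group of scalars acting trivially.

For instance, the diagonal tensor $\sum_\alpha e_\alpha\otimes e_\alpha\otimes e_\alpha$ is not $3$-free for $n\ge2$, and a covariant matrix of order three distinguishes it from a general tensor when $n$ is large. Theorem \ref{thm:exist} shows that an unstable tensor need not have any such excess, at order three or far beyond.

\subsection{Linear order detects the block of zeros}
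Regard $T$ as a system of $n$ bilinear forms on $V_1^*\times V_2^*$. Multiplication by these forms gives an equivariant map
\[\mu_d(T)\colon V_3^*\otimes S^{d-1}V_1\otimes S^{d-1}V_2\to S^dV_1\otimes S^dV_2.\]
It is linear in $T$ and has order at most $2d$. If $d=O(n)$, its size is $2^{O(n)}$.

\begin{proposition}\label{prop:sharp}
There is an absolute integer constant $K$ such that for $n\ge20$ and $d=Kn$, the rank of $\mu_d(T)$ for any $T\in W_{\lfloor n/6\rfloor}$ is smaller than the rank of $\mu_d(T')$ for general $T'\in W$.
\end{proposition}
\begin{proof}
Let $m=\lfloor n/6\rfloor$. On pairs of vectors whose first $m$ coordinates vanish, all but $m$ of the bilinear forms of $T$ are zero. So their zero locus in $\mathbf{P}^{n-1}\times\mathbf{P}^{n-1}$ has dimension $r\ge2(n-m-1)-m\ge1.4n$. The Hilbert function at $d$ of a projective variety of dimension $r$ is at least $\binom{d+r}r$. Using the Segre embedding and $r\le2n$, for $K\ge2$ we get
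\[\dim\operatorname{coker}\mu_d(T)\ge\binom{d+r}r\ge(K/2)^{1.4n}.\]
For the diagonal tensor, the cokernel has a basis of pairs of degree $d$ monomials with disjoint supports. Their number is at most $2^n\binom{2d+n}n\le(12K+6)^n$. By semicontinuity, this bound also holds for general $T'$. It remains to choose $K$ with $(K/2)^{1.4}>12K+6$.
\end{proof}

\appendix
\section{Gaussian matrices with operator coefficients}\label{sec:app}

\subsection{Preliminaries}
Let $Y_1,Y_2,\dots$ be independent $n\times n$ matrices whose entries are independent centered complex Gaussians of variance $1/n$. The following is \cite[Theorems 3.3 and 7.8]{HT99}, rescaled so that the constant called $c$ there is $1/r$.

\begin{theorem}[Haagerup--Thorbj{\o}rnsen]\label{thm:HT}
Let $a_1,\dots,a_q\colon\mathcal H\to\mathcal K$ be operators between Hilbert spaces with $\sum a_i^\dagger a_i=I$ and $\sum a_ia_i^\dagger=rI$, where $0<r\le1$. Let $S=\sum Y_i\otimes a_i$. Then for $0\le s\le n/2$ and either choice of sign,
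\[\E\exp(\pm sS^\dagger S)\preceq\exp\Big(\pm(1\pm\sqrt r)^2s+(1+r)^2\frac{s^2}n\Big)I.\]
\end{theorem}

Suppose in addition that $\mathcal H$ is finite dimensional and $\log(2n\dim\mathcal H)\le\Lambda\le n$. Taking traces and adding the two inequalities, after multiplying them by $e^{\mp s}$, gives
\[\E\exp\big(s\|S^\dagger S-I\|\big)\le\exp\big(\Lambda+3\sqrt r\,s+4s^2/n\big).\]
With $s=\sqrt{n\Lambda}/2$, Jensen's inequality yields
\begin{equation}\label{eq:HT}
\E\|S^\dagger S-I\|\le3\sqrt r+4\sqrt{\Lambda/n}.
\end{equation}

\subsection{The estimate used in Proposition \ref{prop:random}}
Let $h\ge2$ and $n\ge2$ satisfy $7h\log n\le n$. In particular $h\le n/7$. Let $\mathcal K$ be a tensor product of fewer than $6h$ copies of $\C^n$, and let $B$ be a nonempty set of at most $h$ of its slots. Write $\mathcal K_b$ for the product with slot $b$ omitted. For $1\le i\le n$, let
\[\iota_{B,i}\colon\bigoplus_{b\in B}\mathcal K_b\to\mathcal K\]
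insert $e_i$ into slot $b$ on the summand $\mathcal K_b$. Set
\[S_B=\frac1{\sqrt n}\sum_{i=1}^nY_i\otimes\iota_{B,i}.\]

\begin{lemma}\label{lem:gauss}
Let $B,B'$ be two such sets, possibly equal, and let $S'_{B'}$ be formed from an independent family of Gaussian matrices. Then
\[\E\|S_B\|\le C_1,\qquad\E\|S_B^\dagger S'_{B'}\|\le C_1\sqrt{\frac{h\log n}n}.\]
\end{lemma}
\begin{proof}
Let $S=[S_B,S'_{B'}]$. Both claims follow by looking at blocks once we show that
\begin{equation}\label{eq:goal}
\E\|S^\dagger S-I\|\le C_2\sqrt{\frac{h\log n}n}.
\end{equation}
The operator $S$ is a sum $\sum Y_i\otimes a_i$ with $2n$ coefficients $a_i\colon\mathcal H\to\mathcal K$, namely $n^{-1/2}[\iota_{B,i},0]$ and $n^{-1/2}[0,\iota_{B',i}]$. We have $\sum_i\iota_{B,i}\iota_{B,i}^\dagger=|B|\,I$. The matrix $\sum_i\iota_{B,i}^\dagger\iota_{B,i}$ has diagonal blocks $nI$ and unitary off-diagonal blocks. So $A=\sum a_i^\dagger a_i$ satisfies $\|A-I\|\le h/n\le1/2$. The operators $b_i=a_iA^{-1/2}$ then satisfy
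\[\sum b_i^\dagger b_i=I,\qquad\sum b_ib_i^\dagger\preceq\frac{4h}nI.\]

We add coefficients to make the second relation an equality. Since $\dim\mathcal K\ge n$, we can choose $r\in[4h/n,5h/n]$ with $r\dim\mathcal K$ an integer. Write $rI-\sum b_ib_i^\dagger=\sum_jv_jv_j^\dagger$ with $v_j\in\mathcal K$. Its trace $N=r\dim\mathcal K-\dim\mathcal H$ is a nonnegative integer. If $N>0$, enlarge $\mathcal H$ to $\mathcal H\oplus\C^N$, extend the $b_i$ by zero, and add the coefficients $N^{-1/2}v_jf_l^\dagger$, where $f_1,\dots,f_N$ is the standard basis of $\C^N$.

The enlarged family satisfies the hypotheses of Theorem \ref{thm:HT}. Its domain has dimension $r\dim\mathcal K\le n^{6h-1}$, so \eqref{eq:HT} applies with $\Lambda=7h\log n$. Compressing back to $\C^n\otimes\mathcal H$, we find that $S_0=S(I\otimes A^{-1/2})$ satisfies
\[\E\|S_0^\dagger S_0-I\|\le3\sqrt{\frac{5h}n}+4\sqrt{\frac{7h\log n}n}.\]
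Finally, $\|S^\dagger S-I\|\le\|A\|\,\|S_0^\dagger S_0-I\|+\|A-I\|$, which proves \eqref{eq:goal}.
\end{proof}

\end{document}
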